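\documentclass[notitlepage,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Optimal non-Markovian super-superradiance in a chain of $N$ qubits scales as $N\ln\ln N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far time-delayed feedback can enhance the decay of a collective excitation in a chain of $N$ qubits coupled to a 1D waveguide, when the qubits may take any positions that satisfy the superradiance condition. For equal spacing, the super-superradiant (SSR) decay rate is known to scale as $2.277N\gamma_0$, where $\gamma_0$ is the single-qubit decay rate. We prove that linear scaling is not the limit: the optimal SSR rate is of order $N\gamma_0\ln\ln N$, with matching upper and lower bounds. Superlinear rates require oscillatory decay. If the slowest bright mode does not oscillate, its rate is below $2N\gamma_0/(4-\pi)\approx2.330N\gamma_0$. This constant is sharp, and it is approached by chains with a $\tan^2$ density profile.
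\end{abstract}

\maketitle

Emitters that share a radiation field can lose their energy faster together than alone. In Dicke superradiance \cite{dicke}, one excitation spread symmetrically over $N$ nearby emitters decays at the rate $N\gamma_0$. One might expect the travel time of light to spoil this cooperation, but a moderate delay strengthens it \cite{zheng,exact,sinha,chain}. The effect is called \emph{super-superradiance} (SSR). In this paper, we ask how large the SSR rate can be when the delays themselves are designed.

SSR has mostly been studied in regular geometries. For two qubits in a 1D waveguide, Sinha \emph{et al.} found a maximal rate of $4.59\gamma_0$, or $2.296N\gamma_0$ \cite{sinha}. Dinc and Bra\'nczyk treated equally spaced chains of up to 100 qubits and obtained $\Gamma_{\rm SSR}\sim2.277N\gamma_0$ from numerics and a scaling ansatz \cite{chain}. Later work showed that the dynamics of such chains depends, at large $N$, only on the product of $N\gamma_0$ and the end-to-end delay \cite{masson}. The critical delay has been identified as an exceptional point \cite{longhi}, and the effect has been extended to giant atoms \cite{qiu} and to many excitations \cite{capurso}. To our knowledge, for point-like qubits with one excitation, neither a rate above $2.296N\gamma_0$ nor an upper bound valid for all positions has been established. Here, we obtain both.

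We consider $N$ identical qubits of frequency $\Omega$ at positions $x_1\le\dots\le x_N$, and write $\ell=x_N-x_1$. The model is that of Refs.~\cite{exact,chain}: a lossless waveguide with linear dispersion, the rotating-wave approximation, and $\hbar=v_g=1$. We impose the superradiance condition $\Omega(x_{j+1}-x_j)\in\pi\mathbb Z$. As in Ref.~\cite{chain}, we then treat the delays as continuous parameters; we return to finite $\Omega$ at the end. Our analysis is entirely analytical.

We start from the transfer matrix. For a photon detuning $\Delta$, put $z=-2i\Delta$. Up to an overall sign, the chain is described by $T=T_qT_{x_2-x_1}T_q\cdots T_{x_N-x_{N-1}}T_q$, where \cite{exact}
\begin{equation}
T_q=\mathbb{I}+\frac{\gamma_0}{z}\begin{pmatrix}1\\-1\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix},
\qquad
T_d=\begin{pmatrix}e^{zd/2}&0\\0&e^{-zd/2}\end{pmatrix}.
\end{equation}
The collective decay rates, or poles, are the values $\Gamma=2i\Delta=-z$ at which $\Delta^NT_{11}$ vanishes. The real part of $\Gamma$ is a population decay rate, and its imaginary part gives a frequency shift.

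To find the characteristic equation, we use units in which $N\gamma_0=1$ and describe the chain by the probability measure $\mu=N^{-1}\sum_j\delta_{x_j}$. Expanding the product over the rank-one parts of $T_q$ gives $T_{11}=e^{z\ell/2}F(z)/z$, with
\begin{equation}\label{series}
F(z)=z+1+\sum_{n\ge2}\int_{\xi_1<\dots<\xi_n}\prod_{i=1}^{n-1}\varphi_z(\xi_{i+1}-\xi_i)\,d\mu(\xi_1)\cdots d\mu(\xi_n),
\qquad
\varphi_z(d)=\frac{1-e^{-zd}}{z}=\int_0^de^{-zt}dt .
\end{equation}
We use this definition for continuous densities $\mu$ as well. Let $I_d$ be the indicator function of $[0,d]$, let $d_i=\xi_{i+1}-\xi_i$, and let $*$ denote convolution. Then
\begin{equation}\label{kernel}
F(z)=z+1+\int_0^\infty e^{-zt}K(t)\,dt,
\qquad
K=\sum_{n\ge2}\int_{\xi_1<\dots<\xi_n}I_{d_1}*\dots*I_{d_{n-1}}\,d\mu^{\otimes n}\ \ge0 .
\end{equation}
Since $F(0)>0$, exactly $N-1$ poles are dark, with $\Gamma=0$. The remaining poles, which we call bright, solve $F(-\Gamma)=0$. When all delays vanish, $K=0$ and the only bright pole is Dicke's.

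Following Ref.~\cite{chain}, let $\Gamma_u$ be the bright pole closest to the origin. That work maximizes $\re\Gamma_u$ over a common spacing. We maximize it over all positions and call the supremum $\Gamma_{\rm SSR}^{\rm opt}(N)$. There are two regimes, according to whether $\Gamma_u$ is real or complex.

\medskip
\noindent\textbf{Result 1.} \emph{If a chain has a real bright pole, then the smallest one is $\Gamma_u$, it is the slowest bright pole, and}
\begin{equation}\label{res1}
\Gamma_u<\Gamma_*\equiv\frac{2}{4-\pi}\,N\gamma_0\approx2.330\,N\gamma_0 .
\end{equation}
\emph{The constant is sharp. It is approached as $N\to\infty$ by chains whose density tends to a multiple of $\tan^2(\Gamma_*x/2)$ on $|x|\le\pi/(2\Gamma_*)$.}

\medskip
\noindent\textbf{Result 2.} \emph{There are constants $c_1,c_2>0$ such that, for all sufficiently large $N$:}

(a) \emph{every chain has a bright pole with $|\Gamma|\le c_2N\gamma_0\ln\ln N$;}

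(b) \emph{there is a chain in which every bright pole has $\re\Gamma\ge c_1N\gamma_0\ln\ln N$.}

\noindent\emph{Consequently,}
\begin{equation}
c_1N\gamma_0\ln\ln N\le\Gamma_{\rm SSR}^{\rm opt}(N)\le c_2N\gamma_0\ln\ln N .
\end{equation}

Part (b) concerns all bright poles, so the superlinear scaling does not come from selecting a fast mode and ignoring a slow one. The same bounds hold if the SSR rate is defined as the smallest real part of a bright pole.

We first collect two tools. Let the support of $\mu$ have endpoints $x_\pm$, and let $U$ solve $U(x)=1+\int_{\xi<x}\varphi_z(x-\xi)U(\xi)\,d\mu(\xi)$. Iteration gives $F=z+\int U\,d\mu$, and differentiation gives $U'+zU=z+\int_{\xi<x}U\,d\mu$. Hence $u=e^{zx/2}U$ satisfies
\begin{equation}\label{ode}
u''=\Big(\frac{z^2}{4}+\mu\Big)u,\qquad
u'=\frac z2u\ \text{ at }x_-,\qquad
F(z)=e^{-zx/2}\Big(u'+\frac z2u\Big)\ \text{ at }x_+ ,
\end{equation}
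where derivatives at $x_\pm$ are taken just outside the chain. The bright poles are thus the scattering resonances of the repulsive potential $\mu$, and Eq.~\eqref{series} is the usual Born series for its Jost function. Pole-free strips for such potentials were estimated in Ref.~\cite{hitrik}, and the opposite design problem, that of long-lived resonances, was studied for strings in Ref.~\cite{karabash}.

Write $u_\pm=u(x_\pm)$. At a zero of $F$, multiplying Eq.~\eqref{ode} by $\bar u/z$ and integrating over the chain gives
\[
\frac1z\Big(\int|u'|^2dx+\int|u|^2d\mu\Big)+\frac z4\int|u|^2dx+\frac{|u_-|^2+|u_+|^2}{2}=0 .
\]
Taking real parts shows that $F$ has no zeros in $\re z\ge0$.

The second tool compares two chains. Represent $\mu$ by its nondecreasing quantile function $X(q)$, $0<q<1$, so that the integrals in Eq.~\eqref{series} run over $q_1<\dots<q_n$ with $\xi_i=X(q_i)$. If $X$ and $Y$ take values in an interval of length $\ell$, then for every $H\ge0$,
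\begin{equation}\label{stable}
|F_X(z)-F_Y(z)|\le2e^{(H+1)\ell}\int_0^1|X-Y|\,dq,\qquad\re z\ge-H .
\end{equation}
To see this, interpolate linearly between $X$ and $Y$, and use $|\varphi_z(d)|\le de^{Hd}$ and $|\partial_d\varphi_z(d)|\le e^{Hd}$. The $n$th integrand changes by at most $2e^{H\ell}\ell^{n-2}\sum_i|X(q_i)-Y(q_i)|$. Integration over the ordered $q_i$ turns the sum into $\int|X-Y|/(n-1)!$, and summing over $n$ gives Eq.~\eqref{stable}. Note that the bound is uniform in $\im z$. We \emph{sample} a density by placing $N$ qubits at $x_j=X\big((j-\frac12)/N\big)$. In that case $\int|X-Y|\le\ell/N$.

We now prove Result 1. The bright poles solve $\Gamma=\Phi(\Gamma)$, where $\Phi(\Gamma)=1+\int e^{\Gamma t}K(t)\,dt$ is convex on the real axis. Let $\Gamma\ge1$ be the smallest real solution. Then $\Phi'(\Gamma)\le1$. Because $K\ge0$, we have $|\Phi'(\zeta)|<1$ at all $\zeta\ne\Gamma$ with $\re\zeta\le\Gamma$. A second pole in this half-plane would make the average of $\Phi'$ along the segment joining the two poles equal to $1$, which is impossible. So $\Gamma$ is the slowest bright pole and the closest to the origin.

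Next, we express the condition $\Phi'(\Gamma)\le1$ through the mode function $u$, which is positive for real $z$. With a dot denoting $\partial_z$, Eq.~\eqref{ode} gives $(u\dot u'-u'\dot u)'=zu^2/2$. Integrating over the chain at a zero of $F$ yields
\[
2e^{zx_+/2}u_+\dot F=u_-^2+u_+^2+z\int u^2dx .
\]
Since $\dot F(-\Gamma)=1-\Phi'(\Gamma)$, a real pole is the smallest one exactly when
\begin{equation}\label{first}
\Gamma\int_{x_-}^{x_+}u^2dx\le u_-^2+u_+^2 .
\end{equation}
Define
\[
w(x)=\frac{2u'}{\Gamma u},\qquad y(x)=\frac{\Gamma\int_{x_-}^xu^2-u_-^2}{u(x)^2}.
\]
These functions obey
\begin{equation}\label{riccati}
w'=\frac\Gamma2(1-w^2)+\frac{2\mu}{\Gamma},\qquad y'=\Gamma(1-wy),
\end{equation}
with $w(x_\pm)=\pm1$, $y(x_-)=-1$ and, by Eq.~\eqref{first}, $y(x_+)\le1$.

Both functions stay in $[-1,1]$. Indeed, $e^{\mp\Gamma x/2}(u'\pm\Gamma u/2)$ are nondecreasing and vanish at $x_\mp$, which gives $|w|\le1$. Then $u^2(y\pm1)$ have derivatives $\Gamma u^2(1\pm w)\ge0$, and the boundary values of $y$ give $|y|\le1$.

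We can now complete a square, as in the Hamilton--Jacobi method of optimal control. Write $y=2\theta/(1+\theta^2)$ with $|\theta|\le1$, and set $G=2\arctan\theta-\theta$. As a function of $y\in[-1,1]$, $G$ is continuously differentiable, with $dG/dy=(1+\theta^2)/2$. Therefore
\begin{equation}\label{square}
\frac{dG}{dx}=\frac\Gamma2\big(1+\theta^2-2w\theta\big)=\frac\Gamma2(1-w^2)+\frac\Gamma2(w-\theta)^2 .
\end{equation}
The range of $G$ has length $\pi-2$. Integrating the first equation in \eqref{riccati} and using Eq.~\eqref{square}, we obtain
\begin{equation}
\frac2\Gamma=2-\frac\Gamma2\int(1-w^2)\,dx\ \ge\ 4-\pi+\frac\Gamma2\int(w-\theta)^2dx .
\end{equation}
For finite $N$ and $\ell>0$, the last integral is positive, because $w$ jumps away from $-1$ at the first qubit while $\theta$ is continuous. For $\ell=0$ we have $\Gamma=1$. This proves Eq.~\eqref{res1}.

To show sharpness, consider
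\begin{equation}
d\mu_*=\frac{\Gamma_*^2}{2}\tan^2\!\Big(\frac{\Gamma_*x}{2}\Big)dx,\qquad|x|\le\frac{\pi}{2\Gamma_*}.
\end{equation}
Its mass is $\Gamma_*(4-\pi)/2=1$. The function $u=\sec(\Gamma_*x/2)$ solves Eq.~\eqref{ode} at $z=-\Gamma_*$ with $w(x_\pm)=\pm1$, and both sides of Eq.~\eqref{first} equal $4$. Thus $\Gamma_*$ is a double pole, and $\Phi(\Gamma)>\Gamma$ for $\Gamma<\Gamma_*$.

Fix a small $\delta>0$. Compressing $\mu_*$ strictly lowers $\Phi$ on the real axis. A slight compression therefore gives $\Phi(\Gamma_*)<\Gamma_*$, while keeping $\Phi(\Gamma)>\Gamma$ on $[0,\Gamma_*-\delta]$. By Eq.~\eqref{stable}, both inequalities survive sampling with sufficiently many qubits. The sampled chain has $\Gamma_*-\delta<\Gamma_u<\Gamma_*$, which completes the proof of Result 1.

Nine qubits already suffice to exceed the earlier values. Arrange them in three equally spaced groups of $4$, $1$ and $4$. For a symmetric mode, Eq.~\eqref{riccati} shows that $w$ runs from $w_1=1/(9\Gamma)$ to $w_2=1-8/(9\Gamma)$ across the right-hand gap. Hence $\Gamma$ is a pole if the gap is $d=(2/\Gamma)(\artanh w_2-\artanh w_1)$, and Eq.~\eqref{first} becomes
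\[
\artanh w_2-\artanh w_1\le\frac1{1+w_2}+\frac{w_1}{1-w_1^2}.
\]
At $\Gamma=2.3$ the two sides are $0.666$ and $0.668$. This chain, with $d\approx0.579/(N\gamma_0)$, has $\Gamma_u=2.3N\gamma_0$.

We turn to Result 2(a). Suppose that $F$ has no zeros in $|z|<R$, where $R\ge16$. We first show that the chain must be short, and then that a short chain has a pole near the origin. In this proof $C$ denotes absolute constants. The ordered integral in Eq.~\eqref{series} has mass at most $1/n!$, and $|\varphi_z(d)|\le2e^{d\max(0,-\re z)}/|z|$. For $|z|\ge4$ it follows that
\begin{equation}\label{apriori}
|F(z)|\le2|z|e^{\ell\max(0,-\re z)},\qquad\text{and}\qquad
\Big|\frac{F(z)}z-1-\frac1z\Big|\le\frac2{|z|^2}\quad\text{if }\re z\ge0 .
\end{equation}

The function $B(z)=e^{-z\ell}F(-z)/F(z)$ is therefore analytic and bounded in $\re z\ge0$. It has modulus one on the imaginary axis, so $|B|\le1$ in this half-plane by the Phragm\'en--Lindel\"of principle \cite{titchmarsh}. Thus $h=-\ln|B|$ is harmonic in $|z|<R$, nonnegative for $\re z\ge0$, and odd under $z\to-\bar z$. Poisson's formula on the circle $|\zeta|=r=3R/4$ reads
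\[
h(z)=\frac2\pi\re z\int_{-\pi/2}^{\pi/2}\frac{(r^2-|z|^2)\,h(\zeta)\re\zeta}{|\zeta-z|^2|\zeta+\bar z|^2}\,d\arg\zeta .
\]
As $z$ ranges over $|z|\le R/2$, the integrand changes by at most a constant factor. Comparing $z=R/2$ with the normal derivative of $h$ at $z=i\omega$ gives
\[
\ell+2\frac{d}{d\omega}\arg F(i\omega)\le\frac{C\,h(R/2)}{R},\qquad|\omega|\le R/2 .
\]
By Eq.~\eqref{apriori}, $\arg F(i\omega)$ varies by at most $\pi/3$ for $\omega\ge4$. Integrating over $4\le\omega\le R/2$, we find $\ell R\le C[1+h(R/2)]$.

The number of qubits enters through the weight of the two end qubits. Put $\lambda=R/2$. All terms of the sum in Eq.~\eqref{series} are nonnegative at $z=-\lambda$, so
\[
F(-\lambda)\ge\frac{e^{\lambda\ell}-1}{N^2\lambda}-\lambda .
\]
If $e^{\lambda\ell}>(NR)^2$, the right side is at least $e^{\lambda\ell}/(2N^2\lambda)$. Since $F(\lambda)\le2\lambda$, this gives $h(\lambda)\le2\ln(NR)$. Otherwise $\lambda\ell\le2\ln(NR)$ directly. In both cases,
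\begin{equation}\label{short}
\ell R\le C\ln(NR).
\end{equation}

Now expand $\ln F(z)=\sum_mb_m(z-R)^m$. The disc $|z-R|<\sqrt2R$ lies in the union of the right half-plane and the disc $|z|<R$, so it contains no zeros. On its boundary $|F|\le6Re^{\ell R}$, while $F(R)\ge R$. Carath\'eodory's inequality \cite{titchmarsh} states that $|b_m|\le2A/\rho^m$ for $m\ge1$ if the real part of an analytic function exceeds its central value by at most $A$ on a disc of radius $\rho$. Hence
\begin{equation}\label{upper}
R^m|b_m|\le2(\ell R+2)\,2^{-m/2}.
\end{equation}

On the other hand, Eq.~\eqref{apriori} gives $\ln F=\ln z+E(z)$ with $E(z)=1/z+O(|z|^{-2})$ for $\re z\ge4$. The $m$th coefficient of $1/z$ has modulus $R^{-m-1}$. That of the remainder is at most $C(R-4)^{-m-1}$, by Cauchy's formula on the line $\re z=4$. The coefficient of $\ln z$ has modulus $1/(mR^m)$. So there is an absolute constant $C_0\ge1$ such that
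\begin{equation}\label{lower}
R^m|b_m|\ge\frac1m-\frac{C_0}R,\qquad1\le m\le R .
\end{equation}
We may assume $R\ge2C_0$, and take $m=\lfloor R/(2C_0)\rfloor$. Equations \eqref{short}--\eqref{lower} then give $2^{m/2}\le CR\ln(NR)$. This forces $R\le C\ln\ln N$ for large $N$, which proves Result 2(a).

It remains to construct the chains of Result 2(b). We do so in three steps. We find a positive memory kernel whose characteristic function has no zeros at all, we realize it by a positive density of qubits, and we sample that density. Complex potentials without resonances are known in three and more dimensions \cite{christiansen}, but here positivity is essential. Our kernel is modelled on the Dickman function of number theory, which solves $t\rho(t)=\int_{t-1}^t\rho$ and whose Laplace transform is the exponential of an entire function \cite{debruijn}.

For the first step, fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a large constant $a$, put $\tau(t)=(2e^{-at}-1)\chi(t)$ and consider
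\begin{equation}\label{volterra}
t\,p(t)+(\tau*p)(t)=-\tau'(t)-2a\,\tau(t).
\end{equation}
Substitution shows that $p=a^2$ solves this equation on $[0,1]$. For $t\ge1$ it is a regular Volterra equation, so $p$ extends uniquely to a smooth solution on $[0,\infty)$. We rewrite the equation as $tp=P-Q+S$, where
\[
P=\chi*p,\qquad Q=2(e^{-at}\chi)*p,\qquad S=2a(1-e^{-at})\chi+(1-2e^{-at})\chi'.
\]

We claim that $P>0$ and $|tp-P|\le P/2$ for all $t>0$, so that $p>0$. This holds on $(0,1]$, where $tp=P=a^2t$. Suppose that it holds up to a time $t_0\ge1$. On that interval
\[
P'=p+\chi'*p\le p\le\frac{3P}{2t},
\]
so $Pt^{-3/2}$ is nonincreasing. For $1\le t'\le t\le t_0$ with $t-t'\le1$, this gives $p(t)\le3(t/t')^{1/2}p(t')\le5p(t')$. The bound $p(t)\le5p(t')$ extends to $0\le t'<1$, because $p$ is constant there. Consequently, for $0\le v\le1/2$,
\[
p(t_0-v)\le10\int_{1/2}^1p(t_0-v')\,dv'\le10P(t_0).
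\]
Splitting the integral that defines $Q$ at $v=1/2$, we obtain $Q(t_0)\le(20/a+2e^{-a/2})P(t_0)$. The source $S$ vanishes for $t_0\ge2$. For $1\le t_0\le2$ we have $|S|\le2a+\max|\chi'|$ and $P\ge a^2\int_1^2\chi$. We can therefore fix $a$, independently of $t_0$, so large that
\begin{equation}\label{margin}
Q(t_0)+|S(t_0)|\le P(t_0)/4 .
\end{equation}
The claim thus holds at $t_0$ with room to spare. By continuity, it and Eq.~\eqref{margin} hold for all $t_0\ge1$.

We need two more properties of $p$. For $t\ge2$ we have $tp\le\int_{t-2}^tp$. The maxima $p_n$ of $p$ on $[2n,2n+2]$ therefore satisfy $p_n\le p_{n-1}/n$ for $n\ge2$, and
\begin{equation}\label{decay}
p_n\le p_1/n!\,,\qquad n\ge1 .
\end{equation}
Also, differentiating Eq.~\eqref{volterra} for $t\ge2$ gives
\[
tp'=-2p+aQ+[(1-2e^{-at})\chi']*p .
\]
The last term is nonpositive, and $Q\le tp/3$ by Eq.~\eqref{margin}. Hence $p'\le ap$ for $t\ge2$, and $p'$ is bounded. Since $p$ is positive and smooth on $[0,2]$, there is a constant $a_0$ with $p'\le a_0p$ everywhere.

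Let hats denote Laplace transforms. By Eq.~\eqref{decay}, the function $D(s)=s+2a+\hat p(s)$ is entire. The transform of Eq.~\eqref{volterra} is $-\hat p'+\hat\tau\hat p=1-(s+2a)\hat\tau$, that is,
\begin{equation}\label{logder}
D'(s)=\hat\tau(s)D(s).
\end{equation}
Since $\hat\tau$ is entire and $D$ is not identically zero, $D$ has no zeros. Moreover, $D=s+O(1)$ in $\re s\ge1$, so $|D|$ is bounded below there. For $\re s\ge-b$ with $b\ge0$ we have $|\hat\tau(s)|\le2e^{2b}$. Integrating Eq.~\eqref{logder} along horizontal lines gives
\begin{equation}\label{Dlow}
|D(s)|\ge C^{-1}\exp[-2(b+1)e^{2b}],\qquad\re s\ge-b .
\end{equation}
From here on, $C$ may depend on the fixed choices of $\chi$ and $a$.

For the second step, take $c\ge2\max(a,a_0)$, and put $M=c+2a$ and $\epsilon=M^{-2}$. The function
\begin{equation}
F_\infty(z)=\frac{D(Mz+c)}{M}=z+1+\hat K_\infty(z),\qquad K_\infty(t)=\epsilon\,e^{-ct/M}p(t/M),
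\end{equation}
has the form \eqref{kernel} and has no zeros. Let $W=-K_\infty'$. The bound $p'\le a_0p$ gives $W\ge cK_\infty/(2M)\ge K_\infty/4>0$. Using also that $p$ and $p'$ are bounded, we have
\begin{equation}\label{weight}
\int_t^\infty W=K_\infty(t)\le4W(t),\qquad
\sup W+\int_0^\infty(1+x)W(x)\,dx\le C\epsilon ,
\end{equation}
with $C$ independent of $c$.

We look for a density that consists of one large cluster and a thin tail on $x>0$,
\begin{equation}
\mu_V=\Big(1-\int V\Big)\delta_0+V(x)\,dx,\qquad\|V\|\equiv\operatorname*{ess\,sup}_{x>0}\frac{|V(x)|}{W(x)}\le2 .
\end{equation}
Let $K_V$ be its kernel in Eq.~\eqref{kernel}. The $n=2$ term contributes
\[
V(t)-V(t)\int V+\int_0^\infty V(x)V(x+t)\,dx
\]
to $-K_V'(t)$. By Eq.~\eqref{weight}, the last two terms are at most $C\epsilon W(t)$ in modulus.

For $n\ge3$, we use that the convolution of two indicator functions of intervals has slope at most one in modulus. The derivative of $I_{d_1}*\dots*I_{d_{n-1}}$ is therefore bounded by $d_1\cdots d_{n-3}\le\xi_2\cdots\xi_{n-2}$, and it vanishes for $t>\xi_n$. Only $\xi_1$ can lie in the cluster. The $n$th contribution to $K_V'$ is thus bounded by
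\[
C\Big(\int x|V|\,dx\Big)^{n-3}\Big(\int|V|\Big)\int_t^\infty|V|\ \le\ (C\epsilon)^{n-2}W(t).
\]
Each term is multilinear in the measure. Replacing one factor at a time gives the same estimates for differences, with an extra factor $n$. Summing the series, we find $-K_V'=V+\mathcal N(V)$, where for small $\epsilon$
\[
\|\mathcal N(V)\|\le C\epsilon,\qquad\|\mathcal N(V)-\mathcal N(\tilde V)\|\le C\epsilon\|V-\tilde V\| .
\]

Now fix $c$ so large that $V\mapsto W-\mathcal N(V)$ is a contraction of the ball $\|V-W\|\le1/2$, and that $2\int W<1$. The fixed point satisfies $W/2\le V\le3W/2$, so $\mu_V$ is a probability measure. It has $K_V'=K_\infty'$. Both kernels vanish at infinity: the $n$th convolution is at most $d_1\cdots d_{n-2}$ and vanishes for $t>\xi_n$, so $K_V(t)\le C\int_t^\infty V$. Hence $K_V=K_\infty$, and the characteristic function of $\mu_V$ is exactly $F_\infty$.

For the third step, we use Eqs.~\eqref{decay} and \eqref{Dlow}. They provide a constant $A$ such that, for all $H\ge1$,
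\begin{equation}\label{double}
\inf_{\re z\ge-H}|F_\infty(z)|\ge\exp(-e^{AH}),\qquad
\int_0^\infty e^{(H+2)x}V(x)\,dx\le\exp(e^{AH}).
\end{equation}
The second bound follows from $V\le-2K_\infty'$, an integration by parts, and $\int_0^\infty e^{bt}p\,dt\le Ce^{2b}\exp(e^{2b})$ for $b\ge0$.

Move all the mass of $\mu_V$ that lies beyond $x=\ell$ to the point $\ell$. In the quantile representation, the $n$th integrand of Eq.~\eqref{series} changes only where $x=X(q_n)>\ell$. For $\re z\ge-H$, it is bounded by $x^{n-1}e^{Hx}$ both before and after the move. The other ordered variables have volume at most $1/(n-1)!$. So $F$ changes by at most $2\int_\ell^\infty e^{(H+1)x}V\,dx$. We then sample the truncated density with $N$ qubits. By Eqs.~\eqref{stable} and \eqref{double}, the characteristic function $F_N$ of the resulting chain obeys
\begin{equation}\label{error}
|F_N(z)-F_\infty(z)|\le2e^{-\ell}\exp(e^{AH})+\frac{2\ell\,e^{(H+1)\ell}}{N},\qquad\re z\ge-H .
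\end{equation}
Choose
\[
\ell=(\ln N)^{1/2},\qquad H=\frac{\ln\ln N}{4A}.
\]
The right side of Eq.~\eqref{error} is then $2\exp[(\ln N)^{1/4}-(\ln N)^{1/2}]+N^{-1+o(1)}$. For large $N$, this is smaller than the lower bound $\exp[-(\ln N)^{1/4}]$ on $|F_\infty|$. Hence $F_N$ has no zeros in $\re z\ge-H$, and every bright pole has $\re\Gamma>H$. This proves Result 2(b), with $c_1=1/(4A)$.

These chains do not need coincident qubits or an infinite $\Omega$. Fix $\eta>0$. By Eq.~\eqref{stable}, moving each qubit by at most $N^{-\eta}/(N\gamma_0)$ changes $F$ by at most $N^{-\eta+o(1)}$, which affects neither limiting construction. The qubits can therefore occupy distinct sites of the lattice $(\pi/\Omega)\mathbb Z$ whenever $\Omega\ge\pi N^{2+\eta}\gamma_0$. This is close to the requirement $\Omega\gtrsim N^2\gamma_0$ for an equally spaced chain at its critical spacing \cite{chain}.

In summary, the linear scaling of SSR is a property of the geometry and is not a limit on delayed feedback. A chain whose slowest bright mode does not oscillate cannot exceed $2N\gamma_0/(4-\pi)$, and equal spacing comes within about $2\%$ of that value. Once oscillation is allowed, the optimal rate is of order $N\gamma_0\ln\ln N$. The superlinear chains consist of a cluster and a dilute tail. Delayed echoes from the tail remove the Dicke pole without creating other slow poles, and the finite number of qubits limits how accurately the tail can be shaped.

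For applications such as the fast release of a stored photon, Result 1 identifies the best asymptotic profile for non-oscillatory decay, and the nine-qubit example shows a small gain at modest size. Result 2 is a statement about scaling. We have not optimized $c_1$ or $c_2$, and our construction overtakes Eq.~\eqref{res1} only at values of $N$ far beyond experiment. Like the rates of Ref.~\cite{chain}, ours are poles, so they govern late-time decay and need not describe the half-life. The sharp coefficient of $N\gamma_0\ln\ln N$, and the effect of losses, remain open.

\end{document}
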